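# The best possible Ewald sums for inverse power-law interactions in tridimensional and quasi-two dimensional systems.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smallest error that an Ewald method with real space cutoff $R$ and reciprocal space cutoff $K$ can achieve for the interaction $r^{-\eta}$, for every real $\eta>0$. In large cells and for large $KR$, the smallest maximal error on the pair potential is asymptotic to $(KR)^{\eta/2-1}e^{-KR}/[2^{\eta/2}\Gamma(\eta/2)R^\eta]$, and that on the force is $2K$ times larger. We construct explicit sums that attain these values for tridimensional systems, quasi-two dimensional systems and monolayers. They double the exponent of the Gaussian sums, and they improve on the force error of the standard prolate splittings by a power of $KR$. We also obtain the optimal mean square force error, and the order of the smallest number of one-particle sums into which the quasi-two dimensional interaction can be factored.

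## 1. Introduction

The potentials $r^{-\eta}$ include the Coulomb ($\eta=1$), dipolar ($\eta=3$) and dispersion ($\eta=6$) interactions, and non-integer powers serve as effective potentials. With periodic boundary conditions, they lead to the lattice sum

$$\phi_\eta(\mathbf r)=\sum_{\mathbf L\in\Lambda}\frac1{|\mathbf r+\mathbf L|^{\eta}}. \tag{1}$$

The lattice $\Lambda$ has either rank $d=3$ and cell volume $V$, or rank $d=2$ and cell area $A$. In the second case it lies in the plane $z=0$, and we write $\mathbf r=(\mathbf s,z)$. Its shortest nonzero vector has length $\ell$. For $\eta\le d$ an infinite constant, which cancels in neutral systems, is removed from (1).

Mazars [1] derived the Gaussian Ewald sum for all $\eta$ in quasi-two dimensional systems, and observed that its reciprocal part does not factor into one-particle sums. With Gaussian screening of parameter $\alpha$, the two truncation errors behave as $e^{-\alpha^2R^2}$ and $e^{-K^2/4\alpha^2}$ [2]. The best choice of $\alpha$ thus gives $e^{-KR/2}$, up to powers of $KR$.

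Better splittings are known. Natoli and Ceperley [3] optimized the splitting numerically. Jiang and Greengard [4] introduced splittings by prolate spheroidal functions, which reach the exponential factor $e^{-KR}$. These have been used in molecular dynamics [5], analysed rigorously for the Coulomb case [6], and extended to partial periodicity [7] and to integer powers [8]. Jiang, Liang and Lu [9] showed that, in large boxes, the prolate Coulomb splitting minimizes a relative mean square truncation error. To our knowledge, the best attainable error has not been determined for general $\eta$, nor in the maximum norm for any $\eta$.

The purpose of this paper is to determine it. By an Ewald method we mean any approximation of $\phi_\eta$ by a real space term, which vanishes at distance $R$ or more from $\Lambda$, plus a periodic reciprocal term

$$P=\sum_{|\mathbf k|\le K}c_{\mathbf k}e^{i\mathbf k\cdot\mathbf r}\quad(d=3),\qquad P=\sum_{|\mathbf G|\le K}c_{\mathbf G}(z)e^{i\mathbf G\cdot\mathbf s}\quad(d=2).$$

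The coefficients are arbitrary and may be adapted to the cell. The real space term can absorb any error inside the cutoff. The smallest errors on the potential ($m=0$) and on the force ($m=1$) are therefore

$$E_m=\inf_P\ \sup_{\operatorname{dist}(\mathbf r,\Lambda)\ge R}|\nabla^m(\phi_\eta-P)(\mathbf r)|. \tag{2}$$

For $d=2$, the supremum may be restricted to any slab $|z|\le H$, including the monolayer $H=0$. We set

$$\varepsilon_m=(2K)^m\,\frac{(KR)^{\eta/2-1}\,e^{-KR}}{2^{\eta/2}\,\Gamma(\eta/2)\,R^{\eta}}, \tag{3}$$

and denote by $C$ positive constants that depend only on $\eta$.

Our main result has two parts. First, for all $\eta>0$, $\ell\ge2R$ and $KR\ge2$, the sums constructed below give

$$E_m\le\Big[1+\frac C{KR}+C\Big(\frac R\ell\Big)^{4/5}\Big]\varepsilon_m . \tag{4}$$

Second, the constant in (3) cannot be lowered. When the cell is dilated to infinity,

$$\liminf E_m\ge\Big[1-\frac C{KR}\Big]\varepsilon_m . \tag{5}$$

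We also prove the following.

- The order $\varepsilon_m$ cannot be improved in any fixed rectangular cell with sides larger than $2R$. This extends to particle-mesh methods with product windows, $K$ being the Nyquist wave number.
- The smallest $L^2$ error on the pair force in $\mathbb R^d$ is asymptotic to $2^{d-3/2}\pi R^{d/2}\varepsilon_1$.
- In $\mathbb R^3$, at equal volumes, the exponent $KR$ is not improved by a real space region of any other shape, or by any other symmetric convex set of wave vectors.
- In a slab of thickness $H\ge3R$, the smallest number of one-particle sums that gives accuracy $\epsilon\to0$ is of order $AHR^{-3}\ln^3(1/\epsilon)$ for $\eta\ne1$. For $\eta=1$ the order is $AHR^{-3}\ln^2(1/\epsilon)$.

Section 2 gives the splitting, the tridimensional sum and the proof of (4). Section 3 gives the quasi-two dimensional sum and its factorization. The optimality statements are proved in section 4, and section 5 compares them with earlier work. From now on $R=1$ and $K\ge2$.

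## 2. Tridimensional systems.

The Gaussian method cuts an integral representation of $r^{-\eta}$ in two. We do the same with a different representation. With $u=\sqrt{r^2-1}$, the inverse of Basset's integral [10] reads

$$\frac1{r^\eta}=\int_0^\infty w_\eta(q)\cos(qu)\,dq,\qquad w_\eta(q)=\frac{2\,(q/2)^{\nu}\,\mathcal K_\nu(q)}{\sqrt\pi\,\Gamma(\eta/2)},\qquad \nu=\frac{\eta-1}2, \tag{6}$$

where $\mathcal K_\nu$ is the modified Bessel function. This holds for $|\operatorname{Im}u|<1$, hence for all $r>0$. The recurrence relations and the asymptotic expansion of $\mathcal K_\nu$ give

$$\eta\,w_{\eta+2}'(q)=-q\,w_\eta(q),\qquad w_\eta^{(j)}(q)=(-1)^j\,\frac{2^{1-\eta/2}}{\Gamma(\eta/2)}\,q^{\eta/2-1}e^{-q}\,[1+O(1/q)]. \tag{7}$$

Thus $w_\eta(K)/2=\varepsilon_0[1+O(1/K)]$ and $\eta\,w_{\eta+2}(K)=\varepsilon_1[1+O(1/K)]$.

Let $u$ be real and $q\ge1$. An integration by parts gives

$$(1-iu)\int_0^\infty w_\eta(q+t)e^{itu}dt=w_\eta(q)+\int_0^\infty(w_\eta+w_\eta')(q+t)\,e^{itu}dt .$$

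By (7), the last integral is $O(w_\eta(q)/q)$, uniformly in $u$. Moreover

$$\frac1{1-iu}-\frac12=\frac12\,e^{2i\arctan u},\qquad \frac r{1-iu}=e^{i\arctan u}.$$

We obtain, uniformly for $r\ge1$,

$$\int_q^\infty w_\eta(t)\cos(tu)\,dt-\frac{w_\eta(q)}2\cos(qu)=\frac{w_\eta(q)}2\,\big[\cos(qu+2\arctan u)+O(1/q)\big], \tag{8}$$

$$r\int_q^\infty w_{\eta+2}(t)\cos(tu)\,dt=w_{\eta+2}(q)\,\big[\cos(qu+\arctan u)+O(1/q)\big]. \tag{9}$$

These remainders have the required amplitude, but they do not decay, so they cannot be summed over periodic images. We therefore average them over $q$. Fix a smooth nondecreasing function $\beta_*$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. For $0<\tau\le1$, put $\beta(q)=\beta_*((q-K)/\tau)$ and

$$\rho_0=\Big(\beta-\frac{\beta'}2\Big)w_\eta,\qquad \rho_1=-\frac\eta q\,(\beta\,w_{\eta+2})'. \tag{10}$$

The weight $\rho_0$ is used to minimize the error on the potential, and $\rho_1$ to minimize the error on the force. In both cases $p=w_\eta-\rho_m$ vanishes for $q\ge K$, by (7). The splitting is

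$$\frac1{r^\eta}=S(r)+F(r),\qquad S=\int_0^\infty\rho_m(q)\cos(qu)\,dq,\qquad F=\int_0^Kp(q)\cos(qu)\,dq. \tag{11}$$

The function $F$ is entire in $r^2$. The weight $\rho_m$ is a Schwartz function that vanishes near $q=0$, so $S$ and its derivatives decay faster than any power of $r$.

To find the Fourier transform of $F$, we integrate by parts:

$$F(r)=-\int_0^Kp'(q)\,\frac{\sin qu}u\,dq. \tag{12}$$

This is legitimate because $qp(q)\to0$ as $q\to0$ and $qp'(q)$ is integrable. The transform of the Kaiser window [11], followed by another integration by parts, gives

$$\frac{\sin qu}u=\int_0^qI_0\big(\sqrt{q^2-t^2}\big)\cos(tr)\,dt=\frac{\sin qr}r+\int_0^q\frac{t\,I_1(\sqrt{q^2-t^2})}{\sqrt{q^2-t^2}}\,\frac{\sin tr}r\,dt .$$

The tridimensional transform of $\sin(tr)/r$ is $2\pi^2\delta(k-t)/t$. Hence $\Phi_k=\hat F(k)/V$ vanishes for $k\ge K$, and for $0<k<K$

$$\Phi_k=-\frac{2\pi^2}V\left[\frac{p'(k)}k+\int_k^Kp'(q)\,\frac{I_1(\sqrt{q^2-k^2})}{\sqrt{q^2-k^2}}\,dq\right]. \tag{13}$$

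Let $F_\alpha=\gamma(\eta/2,\alpha^2r^2)/[\Gamma(\eta/2)r^\eta]$ be the Gaussian long range part. The Gaussian Ewald formula [1] is

$$\phi_\eta=\sum_{\mathbf L}\big(r^{-\eta}-F_\alpha\big)(|\mathbf r+\mathbf L|)+\frac1V\sum_{\mathbf k\ne0}\hat F_\alpha(k)e^{i\mathbf k\cdot\mathbf r}+\text{const}.$$

The difference $F-F_\alpha$ is a Schwartz function on $\mathbb R^3$. Applying the Poisson formula to it, we find

$$\phi_\eta(\mathbf r)=\sum_{\mathbf L}S(|\mathbf r+\mathbf L|)+\sum_{0<|\mathbf k|<K}\Phi_k\,e^{i\mathbf k\cdot\mathbf r}+\text{const}. \tag{14}$$

This identity is exact, and its reciprocal sum is finite. The only error comes from omitting the terms with $|\mathbf r+\mathbf L|\ge1$.

We now bound these terms. For $m=0$, $S$ is the average of the left side of (8) with the probability density $\beta'(q)$. For $m=1$, differentiation and an integration by parts give

$$S'(r)=-\eta\,r\int_0^\infty\beta(q)\,w_{\eta+2}(q)\cos(qu)\,dq, \tag{15}$$

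which is $-\eta$ times the same average of (9). Therefore, for $r\ge1$,

$$|S^{(m)}(r)|\le e^\tau\Big(1+\frac CK\Big)\varepsilon_m,\qquad |S^{(m)}(r)|\le\frac{C\,\varepsilon_m}{(\tau r)^4}. \tag{16}$$

For $r\le2$, the second bound follows from the first. For $r\ge2$, it follows from four integrations by parts in (11), or five in (15), because (7) gives

$$\|\rho_0^{(4)}\|_{L^1}\le C\tau^{-4}\varepsilon_0,\qquad\|(\beta w_{\eta+2})^{(5)}\|_{L^1}\le C\tau^{-4}\varepsilon_1.$$

All images but the nearest satisfy $|\mathbf r+\mathbf L|\ge\ell/2$, and they are at least $\ell$ apart. Their sum of $|\mathbf r+\mathbf L|^{-4}$ is thus at most $C\ell^{-4}$. We apply the first bound in (16) to the nearest image and the second to the others. The error is at most

$$\big[e^\tau(1+C/K)+C(\tau\ell)^{-4}\big]\varepsilon_m .$$

The choice $\tau=\ell^{-4/5}$ proves (4) for $d=3$.

## 3. Quasi-two dimensional systems.

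We keep the splitting (11), and need only the transform of $F$ with respect to $\mathbf s$. The mean of $e^{i\mathbf k\cdot\mathbf X}$ over the sphere $|\mathbf k|=q$ is $\sin(qX)/(qX)$, where $X^2=\mathbf X\cdot\mathbf X$. Both sides are entire in $\mathbf X$, so we may take $\mathbf X=(\mathbf s,\sqrt{z^2-1})$, for which $X=u$. Projecting the two hemispheres on their equatorial plane gives

$$\frac{\sin qu}u=\frac1{2\pi}\int_{G<q}\frac{\cosh\sqrt{(1-z^2)(q^2-G^2)}}{\sqrt{q^2-G^2}}\;e^{i\mathbf G\cdot\mathbf s}\,d^2G .$$

By (12), the transform of $F$, divided by $A$, vanishes for $G\ge K$. For $0<G<K$ it equals

$$\Phi_G(z)=-\frac{2\pi}A\int_G^Kp'(q)\,\frac{\cosh\sqrt{(1-z^2)(q^2-G^2)}}{\sqrt{q^2-G^2}}\,dq. \tag{17}$$

In the Gaussian sum [1], the term $\mathbf G=0$ is, up to a constant,

$$\frac\pi{A\,\Gamma(\eta/2)}\int_0^{\alpha^2}t^{\eta/2-2}\big(e^{-z^2t}-1\big)dt=-\frac{2\pi}A\int_0^ztF_\alpha(t)\,dt.$$

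The zero mode of the periodized function $F-F_\alpha$ is $(2\pi/A)\int_{|z|}^\infty t(F-F_\alpha)\,dt$. The two dimensional Poisson formula for $F-F_\alpha$ therefore gives

$$\phi_\eta(\mathbf r)=\sum_{\mathbf L}S(|\mathbf r+\mathbf L|)+\sum_{|\mathbf G|<K}\Phi_G(z)\,e^{i\mathbf G\cdot\mathbf s}+\text{const},\qquad\Phi_0(z)=-\frac{2\pi}A\int_0^ztF(t)\,dt. \tag{18}$$

The omitted terms are bounded exactly as in section 2. This proves (4) for $d=2$, uniformly in $z$. The monolayer is the case $z=0$.

For a neutral system of charges $Q_i$, the constant cancels and the energy is

$$U=\frac12\sum_{i,j,\mathbf L}{}'\,Q_iQ_j\,S(|\mathbf r_{ij}+\mathbf L|)+\frac12\sum_{|\mathbf G|<K}\sum_{i,j}Q_iQ_j\,\Phi_G(z_{ij})\,e^{i\mathbf G\cdot\mathbf s_{ij}}-\frac{F(0)}2\sum_iQ_i^2 .$$

The prime excludes $i=j$ when $\mathbf L=0$.

The reciprocal part can be factored without changing the leading error. We use a Chebyshev expansion in $z$, as was done for Coulomb systems in [12]. Fix the cell, and let the particles lie in $0\le z\le H$. By (17) and (18), each $\Phi_G$ is entire, and it is $O(e^{K(1+|z|)})$ for $|z|\le2H$.

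A function that is analytic and bounded by $1$ in the ellipse with foci $\pm H$ and semi-major axis $5H/3$ differs on $[-H,H]$ from its Chebyshev sum of degree $n$ by at most $3^{-n}$. We take $n=\lceil2K(H+1)\rceil$. As there are $O(K^2)$ wave vectors, the added error is

$$O\big(K^2e^{K(1+5H/3)}\,3^{-n}\big)=O(K^2e^{-1.19K})=o(\varepsilon_0).$$

Differentiation costs only powers of $K$, so the added error on the force is $o(\varepsilon_1)$.

A polynomial of degree $n$ in $z_i-z_j$ is a bilinear form in the Chebyshev polynomials $T_0,\dots,T_n$ of the two variables. The reciprocal energy thus becomes a quadratic form in the one-particle sums

$$\sum_iQ_i\,T_l(2z_i/H-1)\,e^{i\mathbf G\cdot\mathbf s_i},\qquad |\mathbf G|<K,\quad 0\le l\le n. \tag{19}$$

Their number is asymptotic to $A(H+1)K^3/2\pi$, and each costs $O(N)$ operations for $N$ particles.

## 4. Optimality.

All approximants below may be taken real, since taking real parts does not increase the error.

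### 4.1. Finite cells and particle-mesh methods.

The lower bound comes from a single line tangent to the cutoff sphere. Let $\mathbf a$ be a primitive lattice vector, of length $a\ge2$ and direction $\hat{\mathbf a}$. The lattice is a union of rows parallel to $\mathbf a$. We assume that distinct rows are more than $2$ apart. This holds in a rectangular cell with sides larger than $2$, and in any sufficiently dilated cell.

Let $\mathbf n$ be a unit vector orthogonal to $\mathbf a$, taken in the plane $z=0$ if $d=2$. The line $\mathbf n+t\hat{\mathbf a}$ is at distance $b_0=1$ from the row through the origin, and at distances $b_j>1$ from the other rows. The real space term therefore vanishes on the whole line.

With $\Delta=2\pi/a$, Poisson summation along each row gives a Lekner series [13]:

$$\phi_\eta(\mathbf n+t\hat{\mathbf a})=\text{const}+\Delta\sum_{l\ge1}\sum_jb_j^{1-\eta}\,w_\eta(l\Delta b_j)\cos l\Delta(t-t_j). \tag{20}$$

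Here $t_j$ is the offset of row $j$, and $t_0=0$. For $\eta>d$ this follows from (6). It extends to all $\eta>0$, because the nonzero Fourier coefficients of both sides are analytic in $\eta$.

We shall use the representation [10]

$$x^{-\mu}\mathcal K_\mu(x)=\frac{\sqrt\pi\,2^{-\mu}}{\Gamma(\mu+\frac12)}\int_1^\infty e^{-xt}(t^2-1)^{\mu-1/2}dt,\qquad\mu>-\tfrac12. \tag{21}$$

It shows that $b^{1-\eta}w_\eta(qb)\le e^{-q(b-1)}w_\eta(q)$ for $b\ge1$. At frequencies above $K$, the other rows thus contribute at most the fraction

$$\theta=\sum_{j\ne0}e^{-K(b_j-1)}$$

of the term $j=0$. This fraction tends to zero both when $K\to\infty$ and when the cell is dilated.

On the line, $P$ is a trigonometric polynomial in $\Delta t$ of degree at most $n=\lfloor K/\Delta\rfloor$. Put $q_1=(n+1)\Delta$, $\xi=e^{-\Delta}$ and $\zeta=e^{i\Delta t}$. By (7),

$$w_\eta(q_1+x)=w_\eta(q_1)\big[e^{-x}+O(e^{-x/2}/K)\big]\qquad(x\ge0).$$

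Up to an error of at most $C(K^{-1}+\theta)\varepsilon_0$, the terms $l>n$ of (20) therefore sum to

$$\Delta\,w_\eta(q_1)\operatorname{Re}\frac{\zeta^{n+1}}{1-\xi\zeta}.$$

We now follow Chebyshev's classical treatment of a simple pole [14]. We have

$$\frac{\zeta^{n+1}}{1-\xi\zeta}-\frac{\xi\,\zeta^n}{1-\xi^2}=\frac1{1-\xi^2}\left[\zeta^n\,\frac{\zeta-\xi}{1-\xi\zeta}\right].$$

The bracket has modulus one and winds $n+1$ times. Its real part thus takes the values $\pm1$ alternately at $2n+2$ points. A trigonometric polynomial of degree $n$ cannot alternate in sign so often, so its distance from this real part is at least $1$.

Finally, $w_\eta(q_1)\ge\xi\,w_\eta(K)(1-C/K)$ and $2\xi/(1-\xi^2)=1/\sinh\Delta$. For the force we differentiate (20) along the line, which replaces $w_\eta(q)$ by $iq\,w_\eta(q)$ in the same argument. Since $K\varepsilon_0=\varepsilon_1/2$, we obtain

$$E_m\ge2^{-m}\Big[\frac\Delta{\sinh\Delta}-\frac CK-C\theta\Big]\varepsilon_m . \tag{22}$$

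As $\Delta\le\pi$, we have $\Delta/\sinh\Delta>0.27$. With (4), this shows that $\varepsilon_m$ is the exact order of $E_m$ in a fixed cell as $K\to\infty$. When the cell is dilated, $\Delta$ and $\theta$ tend to zero, which proves (5) for $m=0$.

The same line limits particle-mesh methods, although their mesh term is not band-limited. Suppose that there are $n$ mesh points along $\mathbf a$, and that the assignment function is a product of windows in the lattice coordinates. The windows and the influence function are otherwise arbitrary. For two particles at $t'\hat{\mathbf a}$ and $\mathbf n+t\hat{\mathbf a}$, the computed interaction is then a kernel of rank at most $n$ in $(t,t')$.

The exact kernel is a convolution on $L^2(dt/a)$. Its singular values are the moduli of the Fourier coefficients of (20). These exceed $\Delta\,w_\eta(|l|\Delta)/4$ for $|l|\ge l_0$, where $l_0$ depends only on the cell. At least $n+1$ indices satisfy $l_0\le|l|\le l_0+n/2$.

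The maximal error is at least the operator norm of the error, hence at least the $(n+1)$-th singular value. By (7), it is therefore at least $c\,\varepsilon_0$, evaluated at $K=\pi n/a$, where $c>0$ depends only on $\eta$ and the cell. The force along $\mathbf a$ gives $c\,\varepsilon_1$ in the same way.

### 4.2. Forces in large cells.

For $m=1$, the bound (22) falls short of (5) by a factor $2$. We recover this factor by using all directions.

Fix $K$, and consider the lattices $\lambda\Lambda$ along a sequence $\lambda\to\infty$ on which $E_1$ tends to its lower limit $E$. Restrict everything to a lattice plane through the origin. By scaling, $\nabla\phi_\eta$ is bounded outside the cutoff discs, uniformly in $\lambda$, and it tends to $\nabla r^{-\eta}$.

Let $\mathbf W_\lambda$ be the in-plane gradient of a reciprocal term whose error is $E+o(1)$. Its components are entire, and are bounded at the complex point $\mathbf x+i\mathbf y$ by $\|\mathbf W_\lambda\|_\infty e^{K|\mathbf y|}$.

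The norms $\|\mathbf W_\lambda\|_\infty$ are bounded. Otherwise, by Montel's theorem, a subsequence of $\mathbf W_\lambda/\|\mathbf W_\lambda\|_\infty$ would tend to an entire field that vanishes for real $r>1$. By periodicity, that field would have modulus one somewhere in the closed unit disc, which is impossible.

A subsequence thus converges to a bounded band-limited field $\mathbf W$, with $|\mathbf W-\nabla r^{-\eta}|\le E$ for $r\ge1$. Averaging over rotations and reflections preserves this inequality and gives $\mathbf W=-\eta\,g(u)\,\mathbf r$, where $g$ is even and entire. Since $(r-u)(r+u)=1$, one of the numbers $\pm r$ lies within distance $1$ of $u$. Hence

$$|g(u)|\le\text{const}\;\frac{e^{K|\operatorname{Im}u|}}{1+|u|}\quad(u\in\mathbb C),\qquad r\,|r^{-\eta-2}-g(u)|\le\frac E\eta\quad(u\in\mathbb R). \tag{23}$$

An integration by parts shows that $g_K(u)=\int_0^Kw_{\eta+2}(q)\cos(qu)\,dq$ also satisfies the first bound.

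Define the real points $u_j$ by $Ku_j+\arctan u_j=j\pi$, for $j\in\mathbb Z$. Suppose that $E<\eta\,w_{\eta+2}(K)(1-C/K)$, where $C$ is the constant implicit in (9). Then (9) and (23) give

$$(-1)^j\,(g-g_K)(u_j)>0\qquad\text{for all }j.$$

The $u_j$ are the real zeros of $Z(u)=\sin Ku+u\cos Ku$, and $Z'(u_j)$ has the sign $(-1)^j$. There are no other zeros, because $|e^{2iKu}(1+iu)/(1-iu)|<1$ in the upper half plane. All the residues of $(g-g_K)/Z$ are therefore positive.

On the other hand, this function is $O(|u|^{-2})$ on the circles $|u|=j\pi/K$ as $j\to\infty$, so its residues sum to zero. This contradiction completes the proof of (5).

### 4.3. Mean square error.

For independent, uniformly distributed particles in a large cell, the root mean square force error is proportional to the $L^2$ norm of the error on the pair force [2]. We therefore define

$$\mathcal D_d=\inf_{\mathbf W}\|\nabla r^{-\eta}-\mathbf W\|_{L^2(\mathbb R^d,\ r>1)},$$

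where $\mathbf W$ runs over the bounded fields with spectrum in $|\mathbf k|\le K$. The case $d=2$ is the monolayer. Averaging as in section 4.2, we may take $\mathbf W=-\eta\,g(u)\,\mathbf r$, with $g$ obeying the first bound in (23). Since $r\,dr=u\,du$,

$$\mathcal D_d^2=2^{d-2}\pi\eta^2\inf_g\mathcal I,\qquad\mathcal I=\int_{-\infty}^\infty|u|\,r^d\,f(u)^2\,du,\qquad f=r^{-\eta-2}-g(u).$$

We write $w=w_{\eta+2}$ and show that $\inf\mathcal I\sim2^{d-1}\pi\,w(K)^2$.

For the lower bound, fix $\delta>0$ and let

$$Y(u)=-iu\,(\delta-iu)^{-1/2}(1-iu)^{(d-2)/2}(1-i\delta u)^{-3}.$$

This function is analytic and $O(|u|^{-2})$ in the closed upper half plane. Closing the contour gives $\int g\,e^{iKu}Y\,du=0$. Also $Y(u)=\int_0^\infty\hat Y(t)e^{itu}dt$, with $\hat Y$ bounded. By (6) and (7), as $K\to\infty$,

$$\int f\,e^{iKu}Y\,du=\pi\int_0^\infty w(K+t)\,\hat Y(t)\,dt\sim\pi\,w(K)\,Y(i).$$

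On the real axis $|Y|^2\le|u|\,r^{d-2}$. The Riemann–Lebesgue lemma then gives

$$\lim_{K\to\infty}\int\frac{[\operatorname{Re}(e^{iKu}Y)]^2}{|u|\,r^d}\,du=\frac12\int\frac{|Y|^2}{|u|\,r^d}\,du\le\frac\pi2 .$$

The Cauchy–Schwarz inequality yields $\mathcal I\ge[2\pi Y(i)^2-o(1)]\,w(K)^2$, uniformly in $g$. As $\delta\to0$, $Y(i)^2\to2^{d-2}$, which is the required bound.

For the upper bound we use the weight $\rho_1$ of (10) with another step $\beta$, which need not be monotone. We define it by $\beta'(K-t)=e^{-t}v(t)$. Here $v$ is real, smooth and compactly supported in $(0,\infty)$, and its transform $\tilde v(u)=\int v(t)e^{-itu}dt$ satisfies $\tilde v(-i)=1$. Equations (11)–(15) remain valid for large $K$, and (15) gives $f=\int\beta w\cos(qu)\,dq$.

By (7), $\beta(K+t)\,w(K+t)/w(K)$ converges in the Schwartz class to $\beta(K+t)e^{-t}$, which does not depend on $K$. The transform of this limit is $\tilde v(u)/(1-iu)$. Hence

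$$\frac{\mathcal I}{w(K)^2}\longrightarrow\frac12\int|u|\,r^{d-2}\,|\tilde v(u)|^2du .$$

Both this integral and $\tilde v(-i)$ are continuous in the Sobolev norm $H^1$ of $v$. We may therefore approach

$$\tilde v(u)=2^{d/2}(1+\delta)^{1/2}(\delta+iu)^{-1/2}(1+iu)^{-d/2},$$

which is the transform of a real $H^1$ function supported in $[0,\infty)$. For this function the limit is at most $2^{d-1}\pi(1+\delta)$. Letting $\delta\to0$ and restoring $R$, we conclude that

$$\mathcal D_d\sim2^{d-3/2}\,\pi\,R^{d/2}\,\varepsilon_1\qquad(KR\to\infty). \tag{24}$$

### 4.4. Non-spherical cutoffs.

Let $B\subset\mathbb R^3$ be any compact set of volume $4\pi/3$. In this subsection, $F$ is any bounded function whose spectrum is compact and lies in a strip $|\mathbf k\cdot\mathbf e|\le K$, with $|\mathbf e|=1$. Every symmetric convex body of volume $4\pi K^3/3$ lies in such a strip, since otherwise it would contain a larger ball. We show that

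$$E:=\sup_{\mathbf r\notin B}\big(|r^{-\eta}-F|+|\nabla(r^{-\eta}-F)|\big)\ge\frac{e^{-K}}{C\sqrt K}. \tag{25}$$

We need an inequality of Remez type, which belongs to Levin's theory of subharmonic majorants [15]. We include a proof. Let $\Omega$ be a finite union of intervals $(a_j,a_j')$ with disjoint closures and total length $2h$. Let $Q$ be entire of exponential type $\sigma$ and bounded on $\mathbb R$, with $|Q|\le1$ on $\mathbb R\setminus\Omega$. Then

$$\ln|Q(x+iy)|\le\sigma\sqrt{h^2+y^2}. \tag{26}$$

Indeed, for $t=x+iy$, the function $\Pi(t)=\prod_j(t-a_j')/(t-a_j)$ maps the upper half plane to itself. So does the real rational function $\omega=h(1+\Pi)/(1-\Pi)$. It satisfies $\omega(t)\sim t$ at infinity and $\omega^{-1}((-h,h))=\Omega$.

The function $\Psi=\operatorname{Re}\sqrt{h^2-\omega^2}$ is harmonic outside $\mathbb R\setminus\Omega$, and $\Psi\ge|\operatorname{Im}\omega|\ge|y|$. Hence $\ln|Q|-\sigma\Psi$ is subharmonic there, bounded above, and nonpositive at the finite boundary. By the maximum principle, $\ln|Q|\le\sigma\sqrt{h^2-\omega^2}$ on $\Omega$.

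By Boole's theorem [16], a rational map with these properties preserves Lebesgue measure on $\mathbb R$. The Poisson inequality and the Hardy–Littlewood rearrangement inequality then give, for $y>0$,

$$\ln|Q(x+iy)|\le\sigma y+\frac\sigma\pi\int_{-h}^h\frac{y\sqrt{h^2-t^2}}{t^2+y^2}\,dt=\sigma\sqrt{h^2+y^2}.$$

This proves (26).

Now consider the lines parallel to $\mathbf e$, at a distance $b$ from the origin with $1/K\le b^2\le1+1/K$. The integral of $2\sqrt{1+1/K-b^2}$ over this annulus is $4\pi/3$. One of these lines therefore meets $B$ in a set of length at most $2\sqrt{1+1/K-b^2}$. We cover this set by an $\Omega$ as above, with $h^2+b^2\le1+2/K$.

On this line $r^{-\eta}=(t^2+b^2)^{-\eta/2}$, which is annihilated by the operator $\mathcal L=(t^2+b^2)\,d/dt+\eta t$. The function

$$Q(t)=\mathcal LF(t)\,\frac{\sin^2(t/4)}{t^2}$$

is bounded on $\mathbb R$, has type at most $K+\frac12$, and is at most $CE$ in modulus outside $\Omega$. By (26), $|\mathcal LF|\le CEe^K$ for $|t|\le4$ and $0\le\operatorname{Im}t\le b$.

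Since $2h<3$, there is a point $t_0\in[1,4]\setminus\Omega$. Integrating along the segment from $ib$ to $t_0$ gives

$$(t_0^2+b^2)^{\eta/2}F(t_0)=\int_{ib}^{t_0}(t^2+b^2)^{\eta/2-1}\,\mathcal LF(t)\,dt .$$

The left side is at least $1-CE$. The singularity at $ib$ is integrable, and $|t+ib|\ge K^{-1/2}$ on the segment, so the right side is at most $CE\sqrt K\,e^K$. This proves (25).

### 4.5. The number of one-particle sums.

We finally drop the restriction to Fourier modes. Fix a cell with $d=2$ and $\ell\ge2$, and a slab $0\le z\le H$ with $H\ge3$. Let $M(\epsilon)$ be the smallest $M$ for which there are bounded Borel functions $f_l,g_l$ with

$$\Big|\phi_\eta(\mathbf r-\mathbf r')-\sum_{l=1}^Mf_l(\mathbf r)\,g_l(\mathbf r')\Big|\le\epsilon$$

for all pairs in the slab at periodic distance at least $1$. We show that, for all sufficiently small $\epsilon$,

$$C^{-1}\le\frac{M(\epsilon)}{AH\ln^3(1/\epsilon)}\le C\quad(\eta\ne1),\qquad C^{-1}\le\frac{M(\epsilon)}{AH\ln^2(1/\epsilon)}\le C\quad(\eta=1). \tag{27}$$

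For $\eta\ne1$, the upper bound is given by (19) with $K\sim\ln(1/\epsilon)$. For $\eta=1$ it is the classical multipole count [17]. One covers the cell by $CAH$ balls of radius $1/4$. If $\mathbf r'$ lies in one of them, $\phi_1(\mathbf r-\cdot)$ is harmonic within distance $3/4$ of its centre. The $(n+1)^2$ solid harmonics of degree at most $n$ then give an error $O(2^{-n})$.

For the lower bound, we note that for $z\ne0$ the Fourier coefficient of $\phi_\eta$ at $\mathbf G\ne0$ is

$$\frac\pi{A\,\Gamma(\eta/2)}\int_0^\infty t^{\eta/2-2}e^{-z^2t-G^2/4t}dt=\frac{2\pi\,(G^2/2)^\mu}{A\,\Gamma(\eta/2)}\,\kappa(G|z|),$$

where $\mu=\eta/2-1$ and $\kappa(x)=x^{-\mu}\mathcal K_\mu(x)$. Let $X(y)=\sum_{i=0}^nx_iy^i$ be a polynomial with $X(1/e)=0$. By (21),

$$\sum_{i,i'}\bar x_i\,x_{i'}\,\kappa(G+i+i')=\frac{\sqrt\pi\,2^{-\mu}}{\Gamma(\frac{\eta-1}2)}\int_1^\infty e^{-Gt}\,|X(e^{-t})|^2\,(t^2-1)^{\mu-1/2}dt. \tag{28}$$

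The double zero at $t=1$ lets us continue this identity analytically to all $\eta>0$. The prefactor vanishes only for $\eta=1$, which explains why the Coulomb case is exceptional.

Let $\eta\ne1$ and $n\le G\le2n$. We keep only the range $2\le t\le3$ in (28). An expansion in Legendre polynomials bounds the coefficients of $X$ by $C^n$ times its $L^2$ norm on $[e^{-3},e^{-2}]$. On this space of dimension $n$, the form (28) is therefore definite, with modulus at least $e^{-C_1n}\sum|x_i|^2$. The constant $C_1\ge1$ depends only on $\eta$.

Put $D=3+4C_1$ and $J=\lfloor(H-3)/D\rfloor+1$, so that $J\ge H/(D+3)$. For each $\mathbf G$ with $n\le G\le2n$, we average the kernel against $e^{-i\mathbf G\cdot\mathbf s}$ in the first variable, and against $e^{i\mathbf G\cdot\mathbf s'}$ in the second, on the respective planes

$$z=jD+1-i/G,\qquad z'=jD+2+i/G,\qquad0\le j<J,\quad0\le i\le n.$$

All planes of the first family are at distance at least $1$ from all planes of the second.

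For the exact kernel, the resulting matrix does not couple different wave vectors. Apart from the factor $2\pi(G^2/2)^\mu/[A\Gamma(\eta/2)]$, its diagonal blocks in $j$ are the matrices of (28). Planes with different $j$ are at least $D-3$ apart, so the other entries are $O(e^{-G(D-3)/2})=O(e^{-2C_1n})$.

We restrict each block to the subspace $X(1/e)=0$. The restricted matrix has size asymptotic to $3AJn^3/4\pi$. For large $n$, its smallest singular value is at least $e^{-C_1n}$ divided by a fixed power of $n$.

Now take $n=\lfloor\ln(1/\epsilon)/2C_1\rfloor$. Replacing $\phi_\eta$ by its approximation changes each average by at most $\epsilon\le e^{-2C_1n}$, so the restricted matrix stays invertible. Its rank is then at most $M(\epsilon)$, which gives the first lower bound in (27).

For $\eta=1$, $\kappa(x)$ is proportional to $e^{-x}$. The same argument applies with the single index $i=0$ and no constraint on $X$. The matrix then has size asymptotic to $3AJn^2/4\pi$, which completes the proof.

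## 5. Discussion.

The one dimensional ideas behind (8) are classical. Bernstein found the asymptotics of best approximation for a power singularity lying outside an interval [14]. Related problems on two intervals and on two rays are solved in [18,19]. The functions $\cos(q\sqrt{r^2-1})$ are van der Maas's limit of the Dolph–Chebyshev patterns [20]. What is added here is a summable splitting that keeps the extremal constant, its closed reciprocal forms (13) and (17), and lower bounds that apply to every Ewald method.

The closest Ewald methods are the prolate splittings of [8,9]. Let $\psi$ be the first prolate function, with the standard bandwidth $K$. Their real space terms, for $r<1$, are

$$S_1=\frac{\int_r^1\psi}{r\int_0^1\psi},\qquad S_2=\frac{\psi(r)}{r^2\,\psi(0)},\qquad S_{\eta+2}=-\frac{S_\eta'}{\eta\,r}.$$

Normalize $\psi$ in $L^2(-1,1)$. The known asymptotics [21] are

$$\psi(0)^2\sim\sqrt{K/\pi},\qquad\frac{\psi(1)}{\psi(0)}\sim2\sqrt{\pi K}\,e^{-K},\qquad\frac{\int_0^1\psi}{\psi(0)}\sim\sqrt{\frac\pi{2K}},\qquad\int_1^\infty\psi^2\sim2\sqrt{\pi K}\,e^{-2K}.$$

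These provide an independent check of our constants. By Parseval's formula, the squared $L^2$ force error of the prolate Coulomb splitting is

$$\frac{8K}{\psi(0)^2}\int_1^\infty\psi^2\sim16\pi K\,e^{-2K}.$$

This equals $8\pi^2\varepsilon_1^2$, the value given by (24) for $\eta=1$ and $d=3$, in agreement with the optimality found in [9].

For the maximal force error, and for the other integer powers, the prolate splitting is not optimal. The function $\psi$ solves $((1-r^2)\psi')'+(\chi-K^2r^2)\psi=0$, with $\chi\sim K$ [21]. In the variable $x=K^2(r-1)$, this equation tends to $(2x\psi_x)_x+\psi=0$. The regular solution depends analytically on the coefficients, so $\psi(r)/\psi(1)\to J_0(\sqrt{2x})$, with all derivatives. Each derivative of $\psi$ at the cutoff thus brings a factor $K^2$.

By the recurrence, the real space force jumps at $r=1$ by an amount of order $K^\eta e^{-K}$ for odd $\eta$, and of order $K^{\eta+1/2}e^{-K}$ for even $\eta$. The reciprocal force is continuous, so the maximal error is at least half this jump. In the band-limited version of [8], the error keeps this size on a shell of width $K^{-2}$, so its $L^2$ norm is at least of order $K^{-1}$ times the jump. Table 1 lists the resulting orders.

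| Power | Optimum, maximal and $L^2$ error | Prolate, maximal error | Prolate [8], $L^2$ error |
|---|---|---|---|
| $\eta=1$ | $K^{1/2}$ | $\gtrsim K$ | $\gtrsim K^{1/2}$ |
| $\eta=2$ | $K$ | $\gtrsim K^{5/2}$ | $\gtrsim K^{3/2}$ |
| $\eta=3$ | $K^{3/2}$ | $\gtrsim K^{3}$ | $\gtrsim K^{2}$ |
| $\eta=6$ | $K^{3}$ | $\gtrsim K^{13/2}$ | $\gtrsim K^{11/2}$ |

*Table 1. Orders of the force errors divided by $e^{-K}$, for $R=1$. The optimum is attained by the splitting (11).*

For dispersion interactions, the maximal force error is thus reduced by a factor of order at least $(KR)^{7/2}$.

These statements are asymptotic in $KR$, and we report no numerical tests. Our truncated real space term has a jump at the cutoff, bounded by (16). Reference [9] also constructs splittings that are smooth there, in order to limit energy drift. They obey the lower bounds of section 4, but we have not evaluated how close they come to them. For particle-mesh methods we have proved only a lower bound, and we do not claim that windows of fixed width attain it.
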